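\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gel}{G^{\mathrm{el}}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\IC}{\mathrm{IC}}

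\begin{document}

\title[The Image Conjecture in two variables]
      {The Image Conjecture in two variables\\ and the plane Jacobian Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $q\in\C[x,y]$ let $I_q$ be the sum of the images of $\partial_x+q_x$ and
$\partial_y+q_y$. Zhao's Image Conjecture predicts that $I_q$ is a Mathieu
subspace. The quadratic case is the two-variable Gaussian Moments Conjecture,
proved by Wilson. We treat potentials of arbitrary degree, with no
nondegeneracy assumption. Unless $\int dx/q_y$ is an elementary integral on the
generic fibre of $q$, the conjecture holds for all but finitely many multiples
$cq$. Both restrictions are necessary; in particular the conjecture is false in
two variables, already for $x+x^2y$. For potentials whose generic fibre has no
nonconstant units, we show that the only possible obstruction is $1\in I_q$,
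and that the conjecture for general multiples of these potentials is equivalent
to the plane Jacobian Conjecture. The proof uses the irregular Riemann--Hilbert
correspondence to pass from a single value of $c$ to an indeterminate, which
turns the question into a moment problem on an algebraic curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To a polynomial $q\in\C[x_1,\dots,x_n]$, called the potential, attach the
subspace
\[
  I_q=\sum_{i=1}^n\Bigl(\frac{\partial}{\partial x_i}
      +\frac{\partial q}{\partial x_i}\Bigr)\C[x_1,\dots,x_n].
\]
Zhao's Image Conjecture \cite[Conj.~1.3]{Zhao} for this potential is the
following statement $\IC(q)$: if $f^m\in I_q$ for all $m\ge1$, then for every
polynomial $g$ one has $gf^m\in I_q$ for all large $m$. A subspace with this
property is called a Mathieu subspace. Zhao showed that the Jacobian
Conjecture, taken in all dimensions at once, is equivalent to a special case of
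the Image Conjecture. For $q=-\frac12\sum x_i^2$ the space $I_q$ is the kernel
of Gaussian expectation, and $\IC(q)$ is the Gaussian Moments Conjecture of
Derksen, van den Essen and Zhao \cite{DvdEZ}.

For $n\ge3$ these conjectures are now known to be false. Alp\"oge disproved the
Jacobian Conjecture (see \cite{Gao}), and Long \cite{Long} disproved the
Gaussian case of the Image Conjecture. For $n=2$, Wilson \cite{Wilson} proved
the Gaussian case. This leaves two questions about the plane: what happens for
the other potentials, and how the answer is related to the plane Jacobian
Conjecture, which is still open.

From now on $R=\C[x,y]$, $\omega=dx\wedge dy$, and $q\in R$ is nonconstant. Let
$K$ be an algebraic closure of $\C(t)$. The generic fibre
\[
  C=\Spec K[x,y]/(q-t)
\]
is a smooth affine curve, possibly disconnected, and it carries the regular
form $\eta=\omega/dq=-dx/q_y$. We call $q$ \emph{elementary} if
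\begin{equation}\label{eq:elem}
  \eta=dh+\sum_i r_i\,\frac{d\varepsilon_i}{\varepsilon_i}
  \qquad\text{with } h\in\cO(C),\quad r_i\in K,\quad
  \varepsilon_i\in\cO(C)^\times .
\end{equation}
By Liouville's theorem this says that $\int\eta$ is an elementary function. We
call $q$ \emph{unit-free} if $\cO(C)^\times=K^\times$. Finally, $f\in R$ is
\emph{null} for a subspace $I\subset R$ if $f^m\in I$ for all large $m$. A
subspace whose only null polynomial is $0$ is a Mathieu subspace.

\begin{theorem}\label{thm:main}
Suppose that $q\in\C[x,y]$ is not elementary. Then there is a finite set
$E\subset\C$, depending only on $q$, such that for $c\notin E$ the only null
polynomial of $I_{cq}$ is $0$. In particular $\IC(cq)$ holds for $c\notin E$.

The hypothesis is satisfied as soon as $q$ has one isolated critical point that
is not a transversal crossing of two distinct irreducible components of a
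fibre.
\end{theorem}

For unit-free potentials there is a criterion with no exceptional values.

\begin{theorem}\label{thm:unitfree}
Let $q$ be unit-free and let $f,g\in R$ with $f\ne0$. If $gf^m\in I_q$ for all
large $m$, then $g\in I_q$. Consequently $\IC(q)$ fails if and only if
$1\in I_q$ and $I_q\ne R$.
\end{theorem}

Write $D_q=q_x\partial_y-q_y\partial_x$ for the Jacobian derivation of $q$.

\begin{theorem}\label{thm:JC}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The Jacobian Conjecture holds in dimension two.
\item[(b)] For every unit-free $q$, $\IC(cq)$ holds for all but finitely many
$c$.
\item[(c)] For every unit-free $q$, $\IC(cq)$ holds for at least one $c\ne0$.
\item[(d)] For every unit-free $q$, the image $D_qR$ is a Mathieu subspace.
\end{enumerate}
\end{theorem}

The last theorem disproves the Image Conjecture in two variables. It also shows
that none of the qualifications in Theorem \ref{thm:main} can be dropped.

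\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] For $q=x+x^2y$, which has no critical point, $\IC(cq)$ fails for
every $c\ne0$.
\item[(ii)] For $q=(x^2-1)y+x$, which has two nondegenerate critical points,
$\IC(cq)$ fails for every $c\ne0$.
\item[(iii)] The potential $q=x^6(1-x)^6y^4+x^{13}(1-x)^{11}y^8$ is not
elementary, and $\IC(\frac38q)$ fails.
\end{enumerate}
\end{theorem}

We do not decide the plane Jacobian Conjecture, nor $\IC(q)$ for every
elementary $q$. The second problem contains the first, since both components of
a polynomial map with Jacobian $1$ are elementary.

Apart from \cite{Wilson}, the closest earlier work is that of van den Essen,
Wright and Zhao \cite{EWZ}. They asked whether $D_qR$ is always a Mathieu
subspace, and Sun \cite{Sun} showed that it is not. They also proved
\cite[Thm.~4.3]{EWZ} that the plane Jacobian Conjecture is equivalent to the
case $1\in D_qR$ of their question, in which $q$ is assumed to be a component
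of a map with Jacobian $1$. Theorem \ref{thm:JC} uses their observation, but
its class of potentials is defined without any Jacobian condition. Its proof
includes a strengthening of Kaliman's reduction \cite{Kaliman} to polynomials
with irreducible fibres.

Section \ref{sec:GM} sets up the Gauss--Manin system of $q$. Section
\ref{sec:curve} treats a moment problem on curves. Section \ref{sec:rescale} is
the central step: it reduces the vanishing of moments at one value of $c$ to
that problem. Section \ref{sec:keller} makes a component of a Keller map
unit-free. The four theorems are proved in Section \ref{sec:proof}, and Section
\ref{sec:remarks} collects some complements.

\section{The Gauss--Manin system and its elementary part}\label{sec:GM}

Let $\Omega^i$ denote the polynomial $i$-forms on $\C^2$, and write $dq$ also
for the operator $dq\wedge{}$. The map $g\mapsto g\omega$ identifies $R/I_{cq}$
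with
\[
  H_c=\Omega^2/(d+c\,dq)\Omega^1 .
\]
Since $(D_qg)\omega=dq\wedge dg=(d+c\,dq)(dg/c)$, we have
\begin{equation}\label{eq:incl}
  D_qR\subset I_{cq}\qquad(c\ne0).
\end{equation}
Replacing $c$ by an indeterminate gives the Gauss--Manin system
\[
  G=\Omega^2[\tau]/(d+\tau\,dq)\Omega^1[\tau],\qquad G/(\tau-c)G=H_c .
\]
It is a module over the Weyl algebra $\C[t]\langle\partial_t\rangle$, with
$t=\partial_\tau+q$ and $\partial_t=-\tau$. As such it is the direct image
$\mathcal H^0q_+\cO_{\C^2}$. We use two standard facts; see \cite{HTT} and
\cite[Ch.~V]{Sabbah}.
\begin{enumerate}
\item[(G1)] $G$ is holonomic with regular singularities, including at infinity.
Hence for every subquotient $M$ of $G$, the module $M[\tau^{-1}]$ is free of
finite rank over $\C[\tau,\tau^{-1}]$. We denote this rank by $\rk M$. For
$c\ne0$ it follows that $\tau-c$ is injective on $M$, with cokernel of
dimension $\rk M$.
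\item[(G2)] Let $\nabla$ be the Gauss--Manin derivative along $\partial_t$ on
$\HdR(C)$. The map
\[
  \rho\colon G\to\HdR(C),\qquad
  \rho\Bigl(\sum_j\sigma_j\tau^j\Bigr)=\sum_j(-\nabla)^j[\sigma_j/dq],
\]
is linear over the Weyl algebra and induces an isomorphism
$K\otimes_{\C[t]}G\cong\HdR(C)$.
\end{enumerate}

Let $U\subset\HdR(C)$ be the $K$-span of the classes
$d\varepsilon/\varepsilon$ with $\varepsilon\in\cO(C)^\times$. These classes
are horizontal, so
\[
  \Gel=\rho^{-1}(U)
\]
is a submodule of $G$. By definition, $q$ is elementary if and only if
$\omega\in\Gel$. A unit is determined, up to a locally constant factor, by its
orders at the punctures of $C$. Therefore the residue map at the punctures is
injective on $U$.

Over the complement $B$ of a large enough finite subset of $\C$, the map $q$ is
a fibration and $U\subset\HdR(C)$ corresponds to an inclusion of local systems
$\mathbf U\subset\mathbf H=R^1q_*\C$. Residues map $\mathbf H$ to the
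permutation local system $\mathbf P$ on the punctures, and they embed
$\mathbf U$ in $\mathbf P$. In particular $\mathbf U$ has finite monodromy.

\begin{lemma}[No $\tau$-torsion]\label{lem:torsion}
Multiplication by $\tau$ is injective on $G$ and on $G/\Gel$.
\end{lemma}

\begin{proof}
Suppose $\tau\gamma=(d+\tau\,dq)\alpha$ in $\Omega^2[\tau]$. The constant term
of $\alpha$ is closed, so it equals $d\varphi$ for some $\varphi\in R$. Then
$\alpha-(d+\tau\,dq)\varphi=\tau\alpha'$ for some $\alpha'$, and
$\gamma=(d+\tau\,dq)\alpha'$. This proves the first claim.

If $\tau\gamma\in\Gel$, then $\rho(\gamma)$ defines a global flat section of
$\mathbf H/\mathbf U$. Since $\mathbf P$ is semisimple, it retracts onto
$\mathbf U$, and hence so does $\mathbf H$. The section therefore lifts to a
global flat section of $\mathbf H$. As $B$ is an affine curve, the Leray
spectral sequence shows that this lift comes from $H^1(q^{-1}(B),\C)$. That
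group is spanned by the logarithmic differentials of the equations of the
components of $\C^2\setminus q^{-1}(B)$, and these equations are units on $C$.
So the lift lies in $\mathbf U$, and $\gamma\in\Gel$.
\end{proof}

\begin{lemma}[Unit-free potentials]\label{lem:unitfree}
If $q$ is unit-free, then $\Gel=0$. If in addition $q$ is elementary, then
$dq\wedge dp=\omega$ for some $p\in R$.
\end{lemma}

\begin{proof}
We first check that $q-a$ is irreducible for each $a\in\C$. Any factor of $q-a$
is a unit on $C$, so it lies in $K$. It is fixed by the Galois group of
$K/\C(t)$, so it lies in $\C(q)\cap R=\C[q]$. Thus there is no proper factor.

Since $U=0$, (G2) shows that $\Gel$ is the $\C[t]$-torsion of $G$. After
replacing $q$ by $q-a$, it suffices to prove that $t$ is injective on $G$. The
rule $\sigma\tau^j\mapsto(-1)^jj!\,\sigma/q^{j+1}$ defines an isomorphism of
complexes
\[
  \bigl(\Omega^\bullet[\tau]/t\,\Omega^\bullet[\tau],\ d+\tau\,dq\bigr)
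  \ \cong\ \bigl(\Omega^\bullet[1/q]/\Omega^\bullet,\ d\bigr),
\]
as one sees by induction on $j$ from the relation
$q\sigma\tau^j\equiv-j\sigma\tau^{j-1}$. The first cohomology of the right side
is that of $\C^2\setminus\{q=0\}$. It is spanned by $dq/q$, because $q$ is
irreducible. Now let $t\gamma=(d+\tau\,dq)\alpha$. Then $\alpha$ is a cocycle
on the left side, so
\[
  \alpha=\kappa\,dq+(d+\tau\,dq)\varphi+t\alpha'
\]
with $\kappa\in\C$, $\varphi\in R[\tau]$ and $\alpha'\in\Omega^1[\tau]$. Hence
$t\gamma=t(d+\tau\,dq)\alpha'$. The operator $t$ is injective on
$\Omega^2[\tau]$, so $\gamma=0$ in $G$.

If $q$ is also elementary, then $\eta$ is exact on $C$. Taking a trace and
clearing denominators gives $\psi(q)\omega=dq\wedge dp$ with $p\in R$ and
$0\ne\psi\in\C[t]$. If $\psi(a)=0$, then $p$ is constant on the reduced
irreducible curve $q=a$. Thus $p=\mathrm{const}+(q-a)p'$, and we may cancel
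$q-a$ from the identity. After finitely many steps $\psi$ is constant.
\end{proof}

\begin{lemma}[Critical points]\label{lem:critical}
If $q$ is elementary, then every isolated critical point of $q$ is a
transversal crossing of two distinct irreducible components of a fibre.
\end{lemma}

\begin{proof}
Place the critical point at the origin, with critical value $0$. By assumption
the class of $\eta$ on a nearby fibre lies in $\mathbf U$.

Let $\varepsilon$ be a unit on $C$. Expand the coefficients of
$\varepsilon^{\pm1}$ as convergent Laurent series in $s=t^{1/e}$. Then
$\varepsilon$ becomes a meromorphic function on the normal surface germ
$\{q=s^e\}$, with divisor supported on $s=0$. The automorphism
$\zeta\colon s\mapsto e^{2\pi i/e}s$ fixes the curve $s=0$ pointwise. So
$\zeta^*\varepsilon/\varepsilon$ has trivial divisor, and by normality it is a
holomorphic unit at the origin. It therefore has a logarithm there, which shows
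that the class of $d\varepsilon/\varepsilon$ on the Milnor fibre is invariant
under monodromy. Consequently the integrals of $\eta$ over cycles in the Milnor
fibre are single-valued functions of $t$.

If the critical point is degenerate, its log canonical threshold $\lambda$
satisfies $0<\lambda<1$. By a theorem of Varchenko \cite[\S4]{Varchenko}, one
of these integrals then has leading term a nonzero multiple of
$t^{\lambda-1}(\log t)^j$. Such a function is not single-valued. So the
critical point is nondegenerate.

Let $\delta$ be its vanishing cycle, and suppose that both branches lie on one
irreducible component. That component contains a loop leaving the origin along
one branch and returning along the other. The loop deforms to a loop in a
nearby fibre that crosses $\delta$ once. By the Picard--Lefschetz formula,
every class with nonzero integral over $\delta$ then has an infinite monodromy
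orbit. Hence $\mathbf U$ annihilates $\delta$. But $\int_\delta\eta$ has a
nonzero limit as $t\to0$, a contradiction.
\end{proof}

\section{Exact moments on a curve}\label{sec:curve}

The next proof uses analytic continuation of Cauchy integrals, in the manner of
\cite{DvdK} and \cite{PRY}. The use of rational representations of the
monodromy group in moment problems goes back to \cite{PM}. A rational form is
called exact if it is the differential of a rational function.

\begin{lemma}[Exact moments]\label{lem:curve}
Let $Y$ be a smooth connected projective curve over $\C$, let $f$ be a
nonconstant rational function on $Y$, and let $\theta$ be a rational $1$-form
such that $f^m\theta$ is exact for all large $m$. Then
\[
  \theta=dh+\sum_ir_i\,\frac{d\varepsilon_i}{\varepsilon_i}
\]
with $r_i\in\C$ and rational functions $h,\varepsilon_i$, where the
$\varepsilon_i$ have zeros and poles only at points where $\theta$ has nonzero
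residue.
\end{lemma}

\begin{proof}
The hypothesis is preserved by pullback to a finite cover, and the conclusion
descends by taking traces. So we may assume that $f\colon Y\to\PP^1$ is Galois,
with group $\Gamma$. Put $L=\C(Y)$ and $\partial=d/df$.

\smallskip
\noindent\emph{An isotypic component.} Let $W_0$ be the set of $k\in L$ such
that $f^mk\,df$ is exact for all large $m$. It is stable under $\Gamma$ and
under multiplication by $f$. Integration by parts shows that it is stable under
$\partial$. Put $W=\C(f)W_0$. The differential module $L$ has the regular
representation of $\Gamma$ as its monodromy. Its $\partial$-stable
$\C(f)$-subspaces therefore correspond to one-sided ideals of $\C[\Gamma]$, and
those that are also $\Gamma$-stable correspond to two-sided ideals. Hence
$W=eL$ for a central idempotent $e\in\C[\Gamma]$, and $e\theta=\theta$.

\smallskip
\noindent\emph{The idempotent $e$ kills $H^1(Y,\C)$.} Put
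$Y^\circ=Y\setminus f^{-1}(\infty)$. The group $H^1(Y,\C)$ injects into
$H^1(Y^\circ,\C)$, and $Y^\circ$ is affine. So it is enough to show that a
regular form $\beta=k\,df$ on $Y^\circ$ with $k\in W$ has no periods. By the
definition of $W$, there is a nonzero polynomial $\varphi$ such that
$f^m\varphi(f)\beta$ is exact for all $m\ge0$. For a loop $\ell$ in $Y^\circ$
put
\[
  J(w)=\int_\ell\frac{\beta}{f-w}\qquad(w\notin f(\ell)).
\]
The germ $J_\infty$ of $J$ at infinity depends only on the homology class of
$\ell$. Expanding in $1/w$ gives $\int_\ell\varphi(f)\beta/(f-w)=0$ for large
$w$. Hence
\[
  \varphi(w)J_\infty(w)=\int_\ell\frac{\varphi(w)-\varphi(f)}{f-w}\,\beta
\]
is a polynomial, and $J_\infty$ is a rational function.

Fix $b\in\C$. Choose $\ell$ in its class so that $f(\ell)$ is a polygon in
general position that avoids $b$ and the critical values of $f$. Continue
$J_\infty$ along a general path to a neighbourhood of $b$. At each crossing of
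$f(\ell)$, the Cauchy integral jumps by $\pm2\pi i$ times a branch of the
algebraic function $k\circ f^{-1}$. Near $b$ we thus obtain
\[
  J_\infty=J+2\pi i\sum_j\pm k_j ,
\]
where $J$ is holomorphic at $b$ and the $k_j$ are finitely many such branches.
Each $k_j$ is $o(|w-b|^{-1})$, because $\beta$ is regular. So $J_\infty$ has no
pole at $b$. It follows that $J_\infty$ is a polynomial, and since it vanishes
at infinity it is zero. Its coefficient of $1/w$ gives $\int_\ell\beta=0$.

\smallskip
\noindent\emph{Conclusion.} Let $e'\in\Q[\Gamma]$ be the sum of all primitive
central idempotents that are Galois conjugate to one occurring in $e$. Then
$e'\theta=\theta$. Also $e'H^1(Y,\C)=0$, because $\Gamma$ acts on $H^1(Y,\Q)$.
Hence an integer multiple of $e'$ acts as zero on the Jacobian of $Y$.

Write the residue divisor of $\theta$ as $\sum r_iD_i$, with the $r_i$ linearly
independent over $\Q$ and the $D_i$ integral divisors. Each $D_i$ has degree
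zero, is supported where $\theta$ has nonzero residue, and satisfies
$e'D_i=D_i$. So each $D_i$ is torsion in the Jacobian. After rescaling the
$r_i$ and $D_i$, we may assume that $D_i$ is the divisor of a function
$\varepsilon_i$. An integer multiple of $(1-e')d\varepsilon_i/\varepsilon_i$ is
the logarithmic differential of a function with trivial divisor, so it
vanishes. Therefore $\theta-\sum r_i\,d\varepsilon_i/\varepsilon_i$ has no
residues and is fixed by $e'$. Its class lies in $e'H^1(Y,\C)=0$, so it is
exact.
\end{proof}

\section{Rescaling the potential}\label{sec:rescale}

A relation in $H_c$ for a single value of $c$ need not hold in $G$; Theorem
\ref{thm:counter}(iii) provides an example. So Lemma \ref{lem:curve} cannot be
applied directly to a null polynomial of $I_{cq}$. We consider instead the
space of all classes whose high moments against $f$ vanish, and prove that its
dimension does not depend on $c\ne0$.

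Let $\cD=\C[u]\langle\partial_u\rangle$. For a holonomic $\cD$-module $M$ put
\[
  M^\sharp=\{\gamma\in M: u^m\gamma\in\partial_uM\text{ for all large }m\},
\]
and let $N(M)$ be the image of $M^\sharp$ in the finite-dimensional space
$M/\partial_uM$. Write $\cO=\cD/\cD\partial_u$ and $\delta_0=\cD/\cD u$.

\begin{lemma}[Invariance]\label{lem:invariance}
Let $\Sigma$ be a $\C$-linear autoequivalence of the abelian category of
holonomic $\cD$-modules, with $\Sigma\cO\cong\cO$ and
$\Sigma\delta_0\cong\delta_0$. Then $\dim N(\Sigma M)=\dim N(M)$ for every $M$.
\end{lemma}

\begin{proof}
There is a functorial identification $M/\partial_uM=\Ext^1(\cO,M)$. Let
$M^\flat$ be the set of $\gamma$ with $u^m\gamma\in\partial_uM$ for all
$m\ge0$. It is a submodule, since $u^m\partial_u=\partial_uu^m-mu^{m-1}$, and
it is the largest submodule contained in $\partial_uM$. Equivalently, it is the
largest submodule $M'$ for which $\Ext^1(\cO,M')\to\Ext^1(\cO,M)$ is zero.

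Next, $M^\sharp/M^\flat$ is the $u$-power torsion of $M/M^\flat$. By
Kashiwara's lemma it is the sum of the submodules of $M/M^\flat$ isomorphic to
$\delta_0$. Finally, $N(M)$ is the image of $\Ext^1(\cO,M^\sharp)$ in
$\Ext^1(\cO,M)$. Each of these descriptions is preserved by $\Sigma$.
\end{proof}

Fix $0\ne f\in R$ and put
\[
  \cG=\Omega^2[\tau,z]/(d+\tau\,dq+z\,df)\Omega^1[\tau,z],
  \qquad M_c=\cG/(\tau-c)\cG .
\]
The operators $u=\partial_z+f$ and $\partial_u=-z$ act on $\cG$ and commute
with $t$ and $\partial_t$. We have $\cG/z\cG=G$ and $M_c/\partial_uM_c=H_c$. As
a $\cD$-module, $M_c$ is the direct image $\mathcal H^0f_+(\cO_{\C^2}e^{cq})$,
so it is holonomic.

The next lemma is a functorial form of the classical fact that Stokes data do
not change when all exponential factors are multiplied by a positive number.
Rescaling of this kind is also a basic tool of irregular Hodge theory
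\cite{SabbahHodge}.

\begin{lemma}[Rescaling]\label{lem:rescale}
For $c\ne0$ and real $r>0$ one has $\dim N(M_{rc})=\dim N(M_c)$.
\end{lemma}

\begin{proof}
We use the irregular Riemann--Hilbert correspondence of D'Agnolo and Kashiwara
\cite[\S9]{DK}, in the algebraic form given by Ito \cite{Ito}. For a smooth
variety $Y$, it has the following properties.
\begin{enumerate}
\item[(R1)] The enhanced solution functor is an anti-equivalence from
$D^b_{\mathrm{hol}}(\cD_Y)$ to the category of algebraic $\C$-constructible
enhanced ind-sheaves on $Y$.
\item[(R2)] Up to a shift, holonomic modules correspond to the objects whose
sheafification is perverse.
\item[(R3)] The module $\cO_Ye^\varphi$ corresponds to the exponential object
$\mathbb E^{\operatorname{Re}\varphi}$. Up to a shift, $f_+$ corresponds to the
enhanced proper direct image. (For nonproper $f$, apply the proper case to a
compactification.)
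\end{enumerate}

Enhanced ind-sheaves on $Y$ are classes of complexes of ind-sheaves on
$Y\times\mathbb R$. The dilation $(y,s)\mapsto(y,rs)$ induces a $\C$-linear
autoequivalence $S_r$ of their category. It acts only on the factor
$\mathbb R$, where it preserves the addition and the order. Hence it commutes
with direct and inverse images, with convolution and with sheafification. The
object $\mathbb E^\psi$ is built from the set $\{s+\psi\ge0\}$, so
$S_r\mathbb E^\psi\cong\mathbb E^{r\psi}$.

Now $\C$-constructibility requires that along each stratum, after a
modification and a ramification, the object decompose on sectors into objects
$\mathbb E^{\operatorname{Re}\varphi_i}$, for a good set of meromorphic
functions $\varphi_i$. The functor $S_r$ preserves this condition, replacing
$\varphi_i$ by $r\varphi_i$. By (R1) and (R2), it induces an autoequivalence
$\Sigma_r$ of $D^b_{\mathrm{hol}}(\cD_Y)$ that preserves holonomic modules. By
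(R3), $\Sigma_r$ commutes with direct images and sends $\cO_Ye^\varphi$ to
$\cO_Ye^{r\varphi}$. On the affine line it therefore fixes $\cO$ and
$\delta_0$, and it sends $M_c$ to $M_{rc}$. Apply Lemma \ref{lem:invariance}.
\end{proof}

We now make the same construction with $\tau$ indeterminate. Let $\cG^\sharp$
be the set of $\gamma\in\cG$ with $u^m\gamma\in z\cG$ for all large $m$, and
let $N$ be its image in $G=\cG/z\cG$. Since $t$ and $\partial_t$ commute with
$u$ and $z$, the space $N$ is a submodule of $G$.

\begin{lemma}[Indeterminate scale]\label{lem:generic}
$N\subset\Gel$.
\end{lemma}

\begin{proof}
Let $\gamma=\sum\sigma_{ij}z^i\tau^j\in\cG^\sharp$, and let $a_m\in\HdR(C)$ be
the image under $\rho$ of the class of $u^m\gamma$ in $G$. With
$m^{\underline i}=m(m-1)\cdots(m-i+1)$, we have
\begin{equation}\label{eq:am}
  a_m=\sum_{i,j}m^{\underline i}\,(-\nabla)^j\bigl[f^{m-i}\sigma_{ij}/dq\bigr].
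\end{equation}
We know that $a_m=0$ for large $m$, and we must show that $a_0\in U$.

\emph{Case 1: $dq\wedge df=0$.} On each component of $C$, the function $f$ is a
nonzero element $b\in K$. Since $\nabla b^m=b^m(\nabla+mb'/b)$, formula
\eqref{eq:am} shows that on this component $b^{-m}a_m$ is a polynomial in $m$.
It vanishes for large $m$, so $a_0=0$.

\emph{Case 2: $dq\wedge df\ne0$.} The transcendence basis $(f,q)$ defines
commuting derivations $\partial_f,\partial_q$ of $\C(x,y)$. Write
$\sigma_{ij}=h_{ij}\,dq\wedge df$ and put
\[
  \theta=\sum_{i,j}(-\partial_f)^i(-\partial_q)^jh_{ij}\;df ,
\]
a rational form on $C$. Modulo exact rational forms, we have
$\nabla(k\,df)\equiv(\partial_qk)\,df$ and
$f^m((-\partial_f)^ik)\,df\equiv m^{\underline i}f^{m-i}k\,df$. So
$f^m\theta$ represents $a_m$ modulo exact rational forms, for every $m\ge0$. In
particular $\theta$ has no residues at points of $C$, and $f^m\theta$ is exact
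for large $m$.

The field $K$ is isomorphic to $\C$, so Lemma \ref{lem:curve} applies to the
completion of each component of $C$. It writes a regular representative of
$a_0$ as $dh+\sum r_i\,d\varepsilon_i/\varepsilon_i$, with units
$\varepsilon_i$ on $C$. Then $dh$ is regular on $C$, and hence so is $h$. Thus
$a_0\in U$.
\end{proof}

\begin{proposition}[Transfer]\label{prop:transfer}
Let $c\ne0$ and $f,g\in R$ with $f\ne0$. If $gf^m\in I_{cq}$ for all large $m$,
then
\[
  g\omega\in\Gel+(\tau-c)G .
\]
\end{proposition}

\begin{proof}
Let $N_c$ be the image of $N$ in $H_c$. Clearly $N_c\subset N(M_c)$. By (G1),
$\tau-c$ is injective on $G/N$. Hence $N_c\cong N/(\tau-c)N$, and
\begin{equation}\label{eq:rank}
  \dim N_c=\rk N\qquad(c\ne0).
\end{equation}

Let $k\subset\C$ be the countable field generated by the coefficients of $q$
and $f$, and let $\cG_k$ and $G_k$ be the corresponding modules over $k$.
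Suppose first that $c$ is transcendental over $k$. Then $M_c$ is obtained from
$\cG_k\otimes_{k[\tau]}k(\tau)$ by the field extension $k(\tau)\to\C$,
$\tau\mapsto c$. The subspace $M^\sharp$ is an increasing union of
intersections of kernels of linear maps, so its formation commutes with field
extension. It also commutes with the localization from $k[\tau]$ to $k(\tau)$,
because $G_k$ has no $k[\tau]$-torsion by (G1) and Lemma \ref{lem:torsion}.
Hence $M_c^\sharp$ is spanned by the image of $\cG_k^\sharp$, and $N(M_c)=N_c$.

Now let $c\ne0$ be arbitrary. Choose $r>0$ such that $rc$ is transcendental
over $k$. Lemma \ref{lem:rescale} and \eqref{eq:rank} give
\[
  \dim N(M_c)=\dim N(M_{rc})=\dim N_{rc}=\dim N_c .
\]
So $N(M_c)=N_c$ for every $c\ne0$.

Since $u^m(g\omega)=gf^m\omega$, the hypothesis says that
$g\omega\in M_c^\sharp$. Its class in $H_c$ therefore lies in $N_c$, and Lemma
\ref{lem:generic} completes the proof.
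\end{proof}

\section{Reduction to unit-free potentials}\label{sec:keller}

Let $F=(P,Q)\colon\C^2\to\C^2$ be a Keller map, that is, a polynomial map with
$dP\wedge dQ=\omega$. Let $n$ be its generic degree, and write $(v,w)$ for the
coordinates on the target. Choose a curve $S$ in the target outside which $F$
is a finite covering. After a linear change of determinant one, no component of
$S$ is a line $v=\mathrm{const}$.

Fix $k>n(n-1)$. For $a(v)=\sum_{j=0}^ka_jv^j$, let $\Gamma_a$ be the graph
$w=a(v)$, let $C_a=F^{-1}(\Gamma_a)$, and let $\overline C_a$ be its smooth
completion. The following hold for general $a$.
\begin{enumerate}
\item[(K1)] $\Gamma_a\subset F(\C^2)$. Indeed, the image of $F$ is open. Its
complement contains no curve, since the equation of such a curve would pull
back to a nonconstant unit of $R$. So the complement is finite.
\item[(K2)] $\Gamma_a$ meets $S$ transversally at smooth points, and it meets
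each component of $S$ at least $k$ times.
\item[(K3)] Given an irreducible surface with a dominant map to the target, the
preimage of $\Gamma_a$ in it is irreducible. This is Bertini's theorem.
\end{enumerate}

\begin{lemma}[Functions of linear growth]\label{lem:growth}
For general $a$, a rational function $h$ on $\overline C_a$ whose polar divisor
is at most that of $P$ lies in $\C+\C P$.
\end{lemma}

\begin{proof}
The minimal polynomial of $h$ over $\C(P)$ has degree $n'\le n$, and its
coefficient of $h^{n'-i}$ is a polynomial in $P$ of degree at most $i$. Its
discriminant has degree at most $n'(n'-1)<k$. So $\C(P,h)/\C(P)$ has fewer than
$k$ finite branch points.

By (K3), the Galois closure of $F$ keeps its Galois group on restriction to
$\Gamma_a$. Hence $\C(P,h)$ is the restriction of an intermediate cover of $F$
of degree $n'$. If $n'>1$, this cover is branched along a component of $S$, by
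purity of the branch locus and simple connectedness of $\C^2$. By (K2) its
restriction has at least $k$ finite branch points, a contradiction. So $h$ is a
polynomial in $P$ of degree at most one.
\end{proof}

\begin{lemma}[Removing units]\label{lem:reduction}
There is a polynomial $a$ such that $Q-a(P)$ is unit-free.
\end{lemma}

\begin{proof}
Choose the coefficients of $a$ algebraically independent over the field of
definition of $F$. Up to an extension of algebraically closed fields, the
generic fibre of $Q-a(P)$ is then the geometric generic fibre of the family
\[
  \mathcal C=\{(x,y,a):Q=a(P)\}\longrightarrow\C^{k+1}.
\]
It is connected by (K3). Suppose that it carries a nonconstant unit
$\varepsilon$. We regard $\varepsilon$ as a function on $\mathcal C$ that is
polynomial in $x,y$ and algebraic in $a$, and we work over a small ball of
general values of $a$.

The functions $P,a_0,\dots,a_k$ are local coordinates on $\mathcal C$. In these
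coordinates put
\[
  \xi_j=\frac{\partial}{\partial a_j}-P\frac{\partial}{\partial a_{j-1}}
  \qquad(1\le j\le k).
\]
These vector fields kill $P$ and $Q=a(P)$, and hence they kill $x$ and $y$.
They span the tangent spaces to the fibres of the projection
$\mathcal C\to\C^2$.

\smallskip
\noindent\emph{The function $\xi_j\log\varepsilon$ depends only on $P$ and
$a$.} It is regular on $C_a$, and we examine it at the punctures. Near a
puncture, the completed family has coordinates $(s,a)$ with $s^e=P-p(a)$ or
$s^e=1/P$, and $\varepsilon$ is a power of $s$ times a holomorphic unit.

In the first case the point $(p,a(p))$ lies on $S$. Differentiating the
equation of $S$ gives $\partial p/\partial a_j=p^j\,\partial p/\partial a_0$.
Therefore
\[
  \xi_j(P-p)=(P-p)\,p^{j-1}\,\frac{\partial p}{\partial a_0}.
\]
So $\xi_j\log s$ is holomorphic at the puncture, and so is
$\xi_j\log\varepsilon$. In the second case $\xi_js=0$, and the pole of
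$\xi_j\log\varepsilon$ is at most that of $P$. The claim now follows from Lemma
\ref{lem:growth}.

\smallskip
\noindent\emph{Descent to the plane.} Let $\Nm\varepsilon$ be the norm of
$\varepsilon$ under $P\colon\overline C_a\to\PP^1$, viewed as a function of $P$
and $a$. Put $\chi=\varepsilon^n/\Nm\varepsilon$. By the claim, $\xi_j\chi=0$
for all $j$. So $\chi$ is an algebraic function of $(x,y)$ alone. It is
single-valued on $C_a$, and (K3), applied to the surface with function field
$\C(x,y,\chi)$, forces $\chi\in\C(x,y)$.

On $C_a$ the divisor of $\chi$ is that of $1/\Nm\varepsilon$, which is pulled
back from $\Gamma_a$. A general $\Gamma_a$ meets any given curve in the target
transversally at general points. Hence the order of $\chi$ along an irreducible
curve $Z\subset\C^2$ depends only on the closure of $F(Z)$. Since $F$ is
\'etale and $R^\times=\C^\times$, it follows that $\chi\in\C(P,Q)$. But $\chi$
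has norm one, so it is constant.

Thus $\varepsilon^n$ is a rational function of $P$ on $C_a$. By (K1) we have
$P(C_a)=\C$, so this rational function has no finite zero or pole. Then
$\varepsilon$ is constant on $C_a$, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $q$ is not elementary, $\omega$ is nonzero in $G/\Gel$. By Lemma
\ref{lem:torsion} it remains nonzero in $(G/\Gel)[\tau^{-1}]$, which is free
over $\C[\tau,\tau^{-1}]$ by (G1). So it is divisible by $\tau-c$ for only
finitely many $c\ne0$. Let $E$ consist of these values and $0$. If $c\ne0$ and
$I_{cq}$ has a nonzero null polynomial, then Proposition \ref{prop:transfer}
with $g=1$ gives $c\in E$. The last assertion of the theorem is Lemma
\ref{lem:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitfree}]
By Lemma \ref{lem:unitfree} we have $\Gel=0$, so Proposition
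\ref{prop:transfer} with $c=1$ gives $g\in I_q$. Taking $g=1$, we see that if
$1\notin I_q$ then the only null polynomial is $0$. A subspace containing $1$
is a Mathieu subspace exactly when it is all of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JC}]
Assume (a), and let $q$ be unit-free. If $q$ is not elementary, Theorem
\ref{thm:main} gives (b) for $q$. By \eqref{eq:incl}, the space $D_qR$ then has
no nonzero null polynomial, which gives (d) for $q$. If $q$ is elementary,
Lemma \ref{lem:unitfree} makes it a component of a Keller map, which is an
automorphism by (a). So we may assume $q=x$. Then $D_qR=R$, and $I_{cq}=R$ for
$c\ne0$. Thus (a) implies (b) and (d). Clearly (b) implies (c).

Assume (c) or (d), and let $F$ be a Keller map. By Lemma \ref{lem:reduction},
after composing with an automorphism we may write $F=(q,p)$ with $q$ unit-free.
We have $1=D_qp$, so $1$ lies in $D_qR$ and in every $I_{cq}$ with $c\ne0$.

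Under (d) it follows that $D_qR=R$, and so $\HdR(C)=0$. Under (c) it follows
that $H_c=0$ for some $c\ne0$. Then $G=0$ by (G1) and Lemma \ref{lem:torsion},
and again $\HdR(C)=0$ by (G2). In both cases the connected curve $C$ is an
affine line. The form $dp=\eta$ has no zero on $C$, so $p$ is a coordinate on
$C$. Hence $F$ is birational, and a birational Keller map is an automorphism
\cite{Keller}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) This is Broughton's polynomial \cite{Broughton}. The substitution
$(x,y)\mapsto(cx,y/c)$ turns $q$ into $cq$, so we may take $c=1$. Since
$xq_x-yq_y=q$, for $\varphi\in\C[t]$ we have
\[
  (\partial_x+q_x)\bigl(x\varphi(q)\bigr)-(\partial_y+q_y)\bigl(y\varphi(q)\bigr)
  =q\,\bigl(\varphi'(q)+\varphi(q)\bigr).
\]
The map $\varphi\mapsto\varphi'+\varphi$ is bijective, so $q^m\in I_q$ for all
$m\ge1$. Define a linear form on $R$ by
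\[
  \Lambda(x^ay^b)=\frac{(-1)^b\,b!}{(2b+1-a)!},
\]
where $1/j!=0$ for $j<0$. It vanishes on
$(\partial_y+x^2)x^ay^b=bx^ay^{b-1}+x^{a+2}y^b$. Moreover
\[
  \Lambda\bigl((\partial_x+1+2xy)x^ay^b\bigr)
  =(-1)^b\,b!\,\frac{a+(2b+2-a)-2(b+1)}{(2b+2-a)!}=0 .
\]
So $\Lambda$ vanishes on $I_q$. In the expansion
$xq^m=\sum_b\binom mb x^{m+b+1}y^b$, only the term $b=m$ contributes to
$\Lambda$. Hence $\Lambda(xq^m)=(-1)^mm!$, and $xq^m\notin I_q$ for every $m$.

\smallskip
(ii) Put
\[
  f=(x-1)^2y+x-1=(q+1)\,\frac{x-1}{x+1}.
\]
Then $D_qf=-2f$, so $f^m\in D_qR\subset I_{cq}$ for all $m\ge1$. Parametrize
the fibres by $y=(t-x)/(x^2-1)$. For $\alpha\in\Omega^1$, the residue of
$\alpha$ at $x=-1$ is a polynomial $J(t)$. It vanishes at $t=-1$, where the
parametrization is regular at $x=-1$. The residue of $((d+c\,dq)\alpha)/dq$ is
$J'+cJ$. Hence $I_{cq}$ is annihilated by
\[
  \Lambda(g)=\int_{-1}^{\infty}e^{ct}\,\Res_{x=-1}(g\eta)\,dt ,
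\]
where the integral is taken along a ray on which $e^{ct}$ decays. For
$g=(x+1)f^m$ with $m\ge1$, the residue is $-(t+1)^m$, and so
$\Lambda(g)\ne0$.

\smallskip
(iii) Write $q=A+B$ with $A=x^6(1-x)^6y^4$ and $B=A^2x/(1-x)$. Put
\[
  \mu=x^2(1-x)y,\qquad \mu'=x(1-x)^2y,\qquad
  \Theta=\frac{dA}{A}\wedge\frac{dB}{B}.
\]
Then $\mu^4=A^{-3}B^2$, $\mu'=\mu A^2/B$ and $(\mu+\mu')\Theta=-4\omega$. If
$\nu$ is a branch of $A^aB^b$, then
\[
  (d+c\,dq)\Bigl(\nu\frac{dB}{B}\Bigr)=(a+cA)\nu\Theta,\qquad
  (d+c\,dq)\Bigl(\nu\frac{dA}{A}\Bigr)=-(b+cB)\nu\Theta .
\]
Apply the first identity to $\mu$ and $A\mu$, and the second to $\mu'$. The
$1$-forms involved are polynomial, because $x(1-x)y$ divides $\mu$ and $\mu'$.
In $H_c$ we obtain
\[
  cA\mu\Theta=\tfrac34\mu\Theta,\qquad
  cA^2\mu\Theta=-\tfrac14A\mu\Theta,\qquad
  cA^2\mu\Theta=\tfrac12\mu'\Theta .
\]
Hence $-4\omega=\bigl(1-\frac3{8c}\bigr)\mu\Theta$ in $H_c$, and $1\in I_{cq}$
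for $c=\frac38$.

On the generic fibre put $A=t\lambda$ and $B=t(1-\lambda)$. Since
$\C(x,y)=\C(A,B,\mu)$, the fibre is birational to the curve
$t\mu^4=\lambda^{-3}(1-\lambda)^2$, and
\[
  \eta=\tfrac14t^{-5/4}\,\lambda^{-7/4}(1-\lambda)^{-1/2}
       \Bigl(1+\frac{t\lambda^2}{1-\lambda}\Bigr)d\lambda .
\]
The exponents at $\lambda=0,1,\infty$ are not integers, so $\eta$ has no
residues. Its integral over a Pochhammer contour is a nonzero multiple of
$\mathrm B(-\frac34,\frac12)+t\,\mathrm B(\frac54,-\frac12)$, where $\mathrm B$
is the beta function. So $\eta$ is not exact. Residues are injective on $U$,
and therefore $q$ is not elementary. In particular $G\ne0$, so $I_{cq}\ne R$
for all $c\ne0$ by (G1) and Lemma \ref{lem:torsion}. Thus $\IC(\frac38q)$
fails.
\end{proof}

\section{Remarks and corollaries}\label{sec:remarks}

\begin{remark}[The role of the dimension]
Lemmas \ref{lem:invariance} and \ref{lem:rescale}, and the equality
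$N(M_c)=N_c$ in the proof of Proposition \ref{prop:transfer}, hold with the
same proofs in any number $n\ge2$ of variables. The plane is needed for the
inclusion $N\subset\Gel$, which bounds $N$ by a module independent of $f$. That
step uses the finite monodromy of $f$ on the curve $C$, together with Abel's
theorem.
\end{remark}

\begin{remark}[Examples of unit-free potentials]
If $C$ is connected and has one puncture, then $q$ is unit-free. The same is
true if the leading form of $q$ is squarefree and all fibres are irreducible.
In that case the punctures are defined over $\C(t)$, so by Hilbert's Theorem 90
every unit has a constant multiple in $R\otimes_{\C[t]}\C(t)$. Such a unit is a
product of powers of equations of components of fibres, and hence lies in
$\C(q)$.
\end{remark}

The Gaussian potential is equivalent to $xy$. It is elementary, and its
critical point is a crossing of two components. So it lies in the class that
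Theorem \ref{thm:main} leaves out, and Wilson's theorem does not extend to the
next degree.

\begin{corollary}[Least degree]
The statement $\IC(q)$ holds for every $q\in\C[x,y]$ of degree at most $d$ if
and only if $d\le2$.
\end{corollary}

\begin{proof}
Let $\deg q\le2$. If the quadratic part of $q$ is degenerate, then $q$ has a
constant derivative $\kappa$ in some direction $\partial$. The operator
$\partial+\kappa$ is surjective, so $I_q=R$. Otherwise an affine change of
variables turns $q$ into $-\frac12(x^2+y^2)$ plus a constant, and
\cite[Thm.~1]{Wilson} applies. The converse is Theorem \ref{thm:counter}(i).
\end{proof}

Finally, the question of van den Essen, Wright and Zhao
\cite[Question~4.1]{EWZ} has a positive answer outside the elementary class.

\begin{corollary}[Derivations with divergence zero]
If $q$ is not elementary, then $D_qR$ is a Mathieu subspace, and its only null
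polynomial is $0$.
\end{corollary}

\begin{proof}
By \eqref{eq:incl}, a null polynomial of $D_qR$ is null for every $I_{cq}$ with
$c\ne0$. Apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
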